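\documentclass[reqno]{amsart}
\usepackage{amssymb}
\title{Borel actions, cocycles and superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\newcommand{\seeref}[1]{\textup{(see~\ref{#1})}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
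\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notn}[equation]{Notation}

\begin{document}

\begin{abstract}
We study Borel cocycles over actions of locally compact groups when no measure has been specified. For targets that are linear over a local field, compact or countable, two cocycles that are cohomologous with respect to every ergodic quasi-invariant measure are shown to be cohomologous everywhere, by a Borel function. The method yields a superrigidity theorem in which one Borel change of coordinates serves for all invariant measures at once. Examples show that the results on cohomology fail for general locally compact targets, even nilpotent ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Borel action usually carries many ergodic measures, and a theorem of ergodic theory gives a separate conclusion for each of them. Fisher, Morris and Whyte \cite{FMW} showed how to assemble such conclusions over the ergodic components of one given measure, at the cost of a null set that depends on the measure. We show that, for the usual targets, no measure needs to be given. Let $\alpha$ and $\beta$ be Borel cocycles into a group that is compact, or countable, or closed in $\GL_n(k)$ for a local field~$k$.
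\begin{enumerate}
\item If $\alpha$ and $\beta$ are cohomologous with respect to every ergodic quasi-invariant measure, then there is a Borel function $\phi$ with $\phi(gx)\alpha(g,x)=\beta(g,x)\phi(x)$ for \emph{all} $g$ and \emph{all} $x$ \seeref{Coho}.
\item In any ergodic decomposition, the components on which $\alpha$ and $\beta$ are cohomologous form a Borel set, and one Borel function $\phi$ works, almost everywhere, on \emph{every} such component \seeref{Coho}.
\item The same two statements hold for equivariant maps into a locally closed subset of a finite-dimensional representation \seeref{Equi}.
\end{enumerate}
(Groups are locally compact and second countable unless otherwise stated, actions are Borel actions on standard Borel spaces, and a measure is a Borel probability measure.) For comparison, \cite[Cors.~3.6 and 5.4]{FMW} give conclusions that hold almost everywhere for one measure, and the set of components in (2) is shown there to be analytic.

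The main application is to superrigidity \seeref{Super}. Let $\alpha$ be a cocycle of a higher-rank semisimple group or lattice, with values in an algebraic group. For each invariant measure for which $\alpha$ is integrable, \cite[Thms.~4.4 and 4.5]{FMW} give a measurable change of coordinates that turns $\alpha$ into a homomorphism times a compact cocycle, almost everywhere. We find a \emph{single} Borel change of coordinates that does this at \emph{every} point of an invariant Borel set, and this set is conull for \emph{all} those measures. We also show that this form can be achieved on the whole space unless some ergodic quasi-invariant measure prevents it. Superrigidity for ergodic actions, due to Zimmer \cite{Z} and in the form needed here to Fisher and Margulis \cite{FM}, is used as a black box. Integrability enters only through that theorem.

One would like (1) and (2) to hold for every locally compact target, which is the generality of \cite{FMW}. Both statements are false in that generality. Statement (1) fails for a three-dimensional connected nilpotent Lie group \seeref{HeisEx}. For a totally disconnected nilpotent group, the set in (2) can be complete analytic \seeref{TreeEx}, so the bound in \cite{FMW} is optimal. Statement (3) fails for the projective plane \seeref{ProjEx}. We do not know an exact description of the targets for which (1) holds.

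The closest earlier work without a fixed measure seems to be that of B.~D.~Miller \cite{Mi}, who used Glimm--Effros dichotomies to characterize the real-valued Borel coboundaries on a countable Borel equivalence relation in terms of measures. Our measures also come from the Cantor set construction of Glimm and Effros \cite{Gl,Ef}, and the idea of recognizing a cocycle by its boundedness on a set goes back to Moore and Schmidt \cite{MS}. The new step is to build one measure that has no more invariant vectors and bounded subbundles than the Borel structure already provides \seeref{Complete}. Finite dimensionality is important for this. Solvability of general Borel systems of linear equations is $\Sigma^1_2$-complete \cite{GV}, and invariant Borel selections often fail to exist \cite{KW}.

\section{Some lemmas on Borel sets and measures}

This section fixes terminology and collects the tools that involve no linear algebra. Throughout, $G$ acts on~$X$. We write $\Gamma$ for the acting group when it is countable.

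\subsection{Uniformization}

For a Polish space $Z$, let $\K(Z)$ be the Polish space of nonempty compact subsets of~$Z$. We fix a Borel map $\K(Z)\to Z$ that selects an element of each set \cite[12.13]{K2}, and call this element the \emph{chosen point} of the set.

\begin{thm}[{Arsenin--Kunugui \cite[18.18, 28.8]{K2}}]\label{AK}
Let $P\subset X\times Z$ be a Borel set whose fibers $P_x$ are $\sigma$-compact. Then $X'=\{x\mid P_x\ne\emptyset\}$ is Borel, and there is a Borel map $f\colon X'\to Z$ with $f(x)\in P_x$. If the fibers are compact, then $x\mapsto P_x$ is a Borel map $X'\to\K(Z)$.
\end{thm}

We use this without comment to see that sets and maps defined by quantifiers over $\sigma$-compact sets are Borel.

\subsection{Cocycles and sections}

All cocycles are Borel and strict: $\lambda(gh,x)=\lambda(g,hx)\lambda(h,x)$ for all $g$, $h$ and~$x$.

\begin{defn}
Suppose that $\lambda\colon G\times X\to L$ is a cocycle, $L$ acts continuously on a Polish space $Z$, and $Z_0\subset Z$ is a Borel set that is invariant under the values of~$\lambda$.
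\begin{enumerate}
\item A \emph{section} of $Z_0$ over an invariant Borel set $Y\subset X$ is a Borel map $f\colon Y\to Z_0$ with $f(gx)=\lambda(g,x)f(x)$ for all $g\in G$ and $x\in Y$.
\item A measure $\mu$, not necessarily quasi-invariant, is \emph{ergodic} if every invariant Borel set is null or conull.
\item A statement holds \emph{mod $\mu$} if it holds over some conull invariant Borel set.
\item Cocycles $\alpha,\beta\colon G\times X\to H$ are \emph{cohomologous} over $Y$ if $H$ has a section over $Y$ for the action $h\mapsto\beta(g,x)\,h\,\alpha(g,x)^{-1}$.
\end{enumerate}
\end{defn}

\begin{rem}\label{AE}
Let $m$ be a measure on $G$ that is equivalent to Haar measure. Then $m*\mu$ is quasi-invariant, and agrees with $\mu$ on invariant Borel sets. So ``every ergodic measure'' and ``every ergodic quasi-invariant measure'' are interchangeable below.

If $\mu$ is quasi-invariant, and a Borel map $f\colon X\to Z_0$ satisfies the equation of a section a.e.\ for each $g$, then $f$ agrees a.e.\ with a section mod~$\mu$. (Apply \cite[Prop.~B.5]{Z} to the map $x\mapsto(x,f(x))$ into the skew product.) Thus, ``cohomologous mod $\mu$'' has its usual meaning.
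\end{rem}

\begin{defn}
An \emph{ergodic family} consists of a standard Borel space $\Omega$, an invariant Borel map $\psi\colon X\to\Omega$, and a Borel family $(\mu_\omega)_{\omega\in\Omega}$ of ergodic measures with $\mu_\omega(\psi^{-1}(\omega))=1$.
\end{defn}

The ergodic decomposition of a quasi-invariant measure is one example \cite{GS}. Here is another.

\begin{thm}[Varadarajan \cite{Va}]\label{Var}
If $X$ has an invariant measure, then the set of all ergodic invariant measures forms an ergodic family, and $\mu=\int\mu_{\psi(x)}\,d\mu(x)$ for every invariant measure~$\mu$.
\end{thm}

\begin{defn}
We say that $Z_0$ has the \emph{gluing property} (for $\lambda$) if the following hold.
\begin{itemize}
\item[(G1)] If $Z_0$ has a section mod every ergodic measure, then it has a section over~$X$.
\item[(G2)] For every ergodic family, $Z_0$ has a section over an invariant Borel set $X_0$, such that $\mu_\omega(X_0)=1$ whenever $Z_0$ has a section mod~$\mu_\omega$.
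\end{itemize}
\end{defn}

In (G2), the set of $\omega$ for which there is a section mod $\mu_\omega$ equals $\{\omega\mid\mu_\omega(X_0)=1\}$, so it is Borel.

\begin{lem}\label{Countable}
There are a countable group $\Gamma$, a Borel $\Gamma$-space $C$, and a cocycle $\lambda_C\colon\Gamma\times C\to L$ whose values are among those of $\lambda$, such that the gluing property for $\lambda_C$ implies the gluing property for~$\lambda$.
\end{lem}

\begin{proof}
By \cite{K1}, some Borel set $C\subset X$ meets every orbit in a nonempty countable set. Stabilizers are closed \cite[Cor.~2.1.20]{Z}, so each set $G_{y,z}=\{g\mid gy=z\}$ is closed. By Theorem~\ref{AK}, the orbit relation is Borel, and there are Borel maps $\rho\colon X\to C$ and $s\colon X\to G$ with $x=s(x)\rho(x)$. By \cite[Thm.~1]{FeM}, there are Borel automorphisms $T_i$ of $C$, for $i\in\N$, with $C\cap Gy=\{T_iy\mid i\in\N\}$ for all $y\in C$.

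For each $i$, and each $U$ in a countable base of $G$, choose a Borel map $\theta_{i,U}\colon C\to G$, such that $\theta_{i,U}(y)$ belongs to $G_{y,T_iy}$, and belongs to $U$ whenever this is possible. Let $\Gamma$ be free on the pairs $(i,U)$, and let $(i,U)$ act by $T_i$. The maps $\theta_{i,U}$ extend to a cocycle $\theta\colon\Gamma\times C\to G$ with $\gamma y=\theta(\gamma,y)y$. Put $\lambda_C(\gamma,y)=\lambda(\theta(\gamma,y),y)$.

The map $Y\mapsto Y\cap C$ is a bijection between the invariant Borel subsets of $X$ and those of $C$, with inverse $\rho^{-1}$. A section over $Y$ restricts to a section over $Y\cap C$. Conversely, let $f$ be a section over $Y\cap C$. The map $\lambda(\cdot,y)$ is a Borel homomorphism on $G_{y,y}$, so it is continuous there, and hence on each $G_{y,z}$. The elements $\theta(\gamma,y)$ with $\gamma y=z$ are dense in $G_{y,z}$. Therefore $f(gy)=\lambda(g,y)f(y)$ whenever $y$ and $gy$ belong to $Y\cap C$. It follows that $x\mapsto\lambda(s(x),\rho(x))f(\rho(x))$ is a section over~$Y$.

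An ergodic measure on $C$ is ergodic on $X$, and $\rho$ carries an ergodic family on $X$ to an ergodic family on~$C$. So (G1) and (G2) pass from $C$ to~$X$.
\end{proof}

\subsection{Two ways to produce sections}

\begin{lem}\label{Approx}
Suppose that the values of $\lambda$ act by isometries on a compact metric space~$S$. If, for each $n\ge1$, there is a section $K^n$ of $\K(S)$ over $Y$ with $\diam K^n_x\le1/n$, then $S$ has a section over~$Y$.
\end{lem}

\begin{proof}
The Hausdorff distances $d(K^n_x,K^m_x)$ are invariant functions of~$x$. Starting from $I_0=\{1,2,\dots\}$, let $n_j$ be the least $n\in I_j$ for which
\[ I_{j+1}=\{m\in I_j\mid m>n,\ d(K^n_x,K^m_x)\le2^{-j}\} \]
is infinite. It exists because $\K(S)$ is compact, and it is an invariant Borel function of~$x$. The sets $K^{n_j}_x$ converge to a single point, which defines the section.
\end{proof}

We write $L^0(\mu,Z)$ for the space of measurable maps $X\to Z$, with the topology of convergence in measure.

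\begin{lem}\label{Select}
Suppose that $G=\Gamma$ is countable, and that, for every ergodic quasi-invariant measure $\mu$, the sections of $Z_0$ mod $\mu$ form a $\sigma$-compact subset of $L^0(\mu,Z)$. Then \textup{(G2)} holds.
\end{lem}

\begin{proof}
We may assume that each $\mu_\omega$ is quasi-invariant \seeref{AE}. Give $Z$ a complete metric $d\le1$, and let $d_\omega(f,f')=\int d(f,f')\,d\mu_\omega$. There is a sequence $(f_n)$ of Borel maps that is dense in $L^0(\mu,Z)$ for every~$\mu$: take the simple functions built from a countable generating algebra and a countable dense subset of~$Z$. The map $f\mapsto(d_\omega(f,f_n))_n$ is a continuous injection of $L^0(\mu_\omega,Z)$ into $[0,1]^\N$. Its image consists of the sequences $\tau$ with
\begin{equation}\label{Code}
\inf\nolimits_n\tau_n=0\quad\text{and}\quad|\tau_n-\tau_m|\le d_\omega(f_n,f_m)\le\tau_n+\tau_m\ \text{ for all }m,n.
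\end{equation}
Indeed, given such a $\tau$, let $n_j$ be the least $n$ with $\tau_n<2^{-j}$. Then $f_{n_j}$ converges $\mu_\omega$-a.e.\ to a map $f_\tau$ whose image is~$\tau$. If we give $f_\tau(x)$ a fixed value when the limit does not exist, it is a Borel function of $(\tau,x)$.

Consider the set of pairs $(\omega,\tau)$ that satisfy \eqref{Code} and for which $f_\tau$ agrees $\mu_\omega$-a.e.\ with a section of $Z_0$. Because $\Gamma$ is countable, this set is Borel \cite[17.25]{K2}. Its fibers are $\sigma$-compact by assumption. Theorem~\ref{AK} shows that its projection $\Omega_0$ is Borel, and gives a Borel selection $\tau(\omega)$. Put $f(x)=f_{\tau(\psi(x))}(x)$ for $x\in\psi^{-1}(\Omega_0)$. Let $X_0$ be the set of such $x$ for which $f$ is an equivariant map from the orbit $\Gamma x$ into $Z_0$. By quasi-invariance, $\mu_\omega(X_0)=1$ for each $\omega\in\Omega_0$.
\end{proof}

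\subsection{A way to produce measures}

By a \emph{$\sigma$-ideal} we mean a collection of invariant Borel sets that contains $\emptyset$ and is closed under countable unions and invariant Borel subsets. The sets over which $Z_0$ has a section form a $\sigma$-ideal.

\begin{lem}\label{Support}
Let $\lambda$ be a cocycle of a countable group $\Gamma$, let $\I$ be a $\sigma$-ideal, and let $Y\notin\I$ be an invariant Borel set. Then there is a nonempty invariant Borel set $Y^*\subset Y$, with a Polish topology that generates its Borel sets, such that
\begin{enumerate}
\item $\Gamma$ acts on $Y^*$ by homeomorphisms, and each $\lambda(\gamma,\cdot)$ is continuous on~$Y^*$, and
\item $\Gamma A\notin\I$ for every nonempty open subset $A$ of~$Y^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The usual refinement of topologies \cite[\S13]{K2} gives a Polish topology on $Y$ that satisfies (1). Remove from $Y$ all open sets $O$ with $\Gamma O\in\I$. By second countability, the removed set belongs to~$\I$. The closed invariant set that remains satisfies~(2).
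\end{proof}

\begin{notn}\label{Scheme}
Let $\Gamma$ act by homeomorphisms on a complete separable metric space $Y^*$, and let $M\ge1$. A \emph{scheme} consists of nonempty open sets $A_n$ and elements $\gamma_{n,i}\in\Gamma$, for $n\ge0$ and $0\le i\le M$, such that
\[ \gamma_{n,0}=e,\qquad\gamma_{n,i}\overline{A_{n+1}}\subset A_n,\qquad\diam(\gamma_tA_n)\le2^{-n}. \]
Here $t\in\{0,\dots,M\}^n$ is arbitrary, and $\gamma_t=\gamma_{0,t_0}\cdots\gamma_{n-1,t_{n-1}}$.

Give $\Sigma=\{0,\dots,M\}^\N$ the uniform product measure. For $\sigma\in\Sigma$, let $\xi(\sigma)$ be the unique point of $\bigcap_n\gamma_{\sigma|n}A_n$, and let $\sigma^{n,i}$ be the result of replacing the coordinate $\sigma_n$ with~$i$. The \emph{measure of the scheme} is the image of the product measure under the continuous map~$\xi$.
\end{notn}

\begin{lem}\label{SchemeLem}
In the setting of Notation~\ref{Scheme}:
\begin{enumerate}
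\item For each $\sigma$ and $n$, there is $x\in A_{n+1}$ with $\xi(\sigma^{n,i})=\gamma_{\sigma|n}\gamma_{n,i}\,x$ for all~$i$.
\item The measure of the scheme is ergodic.
\item If $F$ is a measurable map from $\Sigma$ to a separable metric space, then $F(\sigma^{n,i})\to F(\sigma)$ in measure as $n\to\infty$, for each~$i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $x=\xi(0,\dots,0,\sigma_{n+1},\sigma_{n+2},\dots)$. By (1), the preimage of an invariant set is unaffected by changes of finitely many coordinates, so (2) follows from Kolmogorov's zero-one law. For (3), approximate $F$ in measure by a function of finitely many coordinates, and note that the distribution of $\sigma^{n,i}$ is at most $M+1$ times the product measure.
\end{proof}

\section{Gluing sections of linear cocycles}

Theorem~\ref{Main} below is the source of our results on linear targets. It treats invariant vectors and invariant compact sets together, because superrigidity requires both.

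\begin{thm}\label{Main}
Let
\begin{itemize}
\item $E=E_1\oplus E_2$ be a finite-dimensional vector space over a local field $k$, and $\pr_2\colon E\to E$ be the projection onto~$E_2$,
\item $\lambda\colon G\times X\to\GL(E_1)\times\GL(E_2)$ be a cocycle,
\item $V\subset E$ be locally closed and invariant under the values of $\lambda$, and
\item $\K_V=\{K\in\K(E)\mid K\subset V\text{ and $\pr_2K$ is a single point}\}$.
\end{itemize}
Then $\K_V$ has the gluing property.
\end{thm}

By Lemma~\ref{Countable}, we may assume that $G=\Gamma$ is countable. By restriction of scalars, we may assume that $k$ is $\R$ or non-Archimedean. Write $E=k^N$, with $N\ge1$, and let $|\cdot|$ be the Euclidean norm if $k=\R$ and the maximum norm otherwise. For $b\le N$, we identify $k^b$ with the span of the first $b$ basis vectors.

\begin{defn}
A \emph{compact field} is a section of $\K(E)$. A \emph{frame} of type $(b,r)$ over an invariant Borel set $Y$ consists of
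\begin{itemize}
\item a compact field $K$ over $Y$, such that the span $B_x$ of $K_x$ has dimension~$b$, and
\item sections $w_1,\dots,w_r$ of $E$ over $Y$, whose values at each $x$ form a basis of a subspace $W_x\subset B_x$.
\end{itemize}
The frame is \emph{complete} for a measure $\mu$ on $Y$ if every compact field mod $\mu$ is contained in $B_x$ for a.e.~$x$, and every section of $E$ mod $\mu$ belongs to $W_x$ for a.e.~$x$.
\end{defn}

\begin{lem}\label{Normal}
Given a frame over $Y$, there is a Borel map $u\colon Y\to\GL(E)$, such that $u_x(k^b)=B_x$, $u_x(k^r)=W_x$, and $u_{\gamma x}^{-1}\lambda(\gamma,x)u_x$ is an isometry on~$k^b$.
\end{lem}

\begin{proof}
Let $O$ be the unit ball of $k^b$. Among the images of $O$ under linear isomorphisms $k^b\to B_x$ that contain $K_x$, exactly one, $O_x$, has least volume. For $k=\R$ it is the L\"owner ellipsoid. Otherwise it is the module generated by $K_x$ over the ring of integers. By uniqueness, $\lambda(\gamma,x)O_x=O_{\gamma x}$.

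The isometry group of $k^b$ is transitive on subspaces of dimension~$r$. So the closed set of $u\in\GL(E)$ with $u(O)=O_x$ and $u(k^r)=W_x$ is nonempty. The condition $u(O)=O_x$ is Borel in $(x,u)$: it says that $u(k^b)=B_x$ and $K_x\subset u(O)$, and that no $h\in\GL_b(k)$ with $|\det h|<1$ satisfies $K_x\subset uh(O)$. Now apply Theorem~\ref{AK}.
\end{proof}

\begin{prop}\label{Complete}
Let $\I$ be a $\sigma$-ideal, and suppose that
\begin{itemize}
\item $Y\notin\I$ carries a frame of type $(b,r)$, and
\item every invariant Borel subset of $Y$ that carries a frame of type $(b',r')$, with $b'+r'>b+r$, belongs to~$\I$.
\end{itemize}
Then the frame is complete for some ergodic measure on~$Y$.
\end{prop}

\begin{proof}
Conjugating by the map of Lemma~\ref{Normal}, we may assume that $B_x=k^b$, that $W_x=k^r$, and that $\lambda$ is isometric on~$k^b$. Then $\lambda$ preserves the compact set
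\[ S=\{v\in k^b\mid|v|\le2,\ \dist(v,k^r)\ge1\}. \]
The second hypothesis has two consequences for an invariant Borel set $Y'\subset Y$.
\begin{itemize}
\item[(M1)] If $K'$ is a compact field over $Y'$, then $\{x\mid K'_x\not\subset k^b\}\in\I$. (Replace $K$ with $K\cup K'$, and partition according to the dimension of the span.)
\item[(M2)] If $S$ has a section over $Y'$, then $Y'\in\I$. (Adjoin it to $w_1,\dots,w_r$.)
\end{itemize}
Call a Borel set $A\subset Y$ \emph{$\epsilon$-quiet} if there is $v\in S$, such that $|\lambda(\gamma,x)v-v|\le\epsilon$ whenever $x$ and $\gamma x$ belong to~$A$. Let $\I_\epsilon$ be the $\sigma$-ideal generated by $\I$ and the sets $\Gamma A$ with $A$ $\epsilon$-quiet.

\step{1}{There is $\epsilon>0$ with $Y\notin\I_\epsilon$.}
If $A$ is $\epsilon$-quiet, with vector $v$, then
\[ x\mapsto\overline{\{\lambda(\gamma,x)^{-1}v\mid\gamma x\in A\}} \]
is a section of $\K(S)$ over $\Gamma A$ whose values have diameter at most~$\epsilon$. Suppose that $Y\in\I_{1/n}$ for all~$n$. Then, after removing a member of $\I$ from $Y$, we have such a section for every $\epsilon=1/n$. Lemma~\ref{Approx} gives a section of $S$, contrary to (M2).

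Fix this $\epsilon$, and apply Lemma~\ref{Support} to $\I_\epsilon$ to obtain~$Y^*$. A nonempty open subset $A$ of $Y^*$ is not $\epsilon$-quiet, and satisfies $\Gamma A\notin\I$. Let $v_1,\dots,v_m$ be an $\epsilon/3$-dense subset of $S$, and put $M=N+m$.

\step{2}{For every nonempty open $A\subset Y^*$ and every $\delta>0$, there are a nonempty open set $A'\subset A$ and elements $\gamma_1,\dots,\gamma_M$, such that $\gamma_iA'\subset A$ and, for all $x\in A'$,}
\begin{align}
\dist(v,k^b)&\le\delta\max\nolimits_i|\lambda(\gamma_i,x)v|&&\text{for all }v\in E,\label{Expand}\\
\epsilon/3&\le\max\nolimits_i|\lambda(\gamma_i,x)v-v|&&\text{for all }v\in S.\label{Move}
\end{align}
The formula
\[ K^A_x=\{v\in E\mid|\lambda(\gamma,x)v|\le1\text{ whenever }\gamma x\in A\} \]
defines a compact field over $\Gamma A$. By (M1), there is $x\in A$ with $K^A_x\subset k^b$. So, for each $v\notin k^b$, the numbers $|\lambda(\gamma,x)v|$ with $\gamma x\in A$ are unbounded. By compactness, there is a finite set $J\subset\Gamma$ with $Jx\subset A$, such that
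\[ \dist(v,k^b)<\delta N^{-2}\max_{\gamma\in J}|\lambda(\gamma,x)v|\quad\text{whenever }|v|=1. \]
We must bound the size of~$J$. Among all the rows of the matrices $\lambda(\gamma,x)$, for $\gamma\in J$, choose $N$ whose determinant has the largest absolute value. Say they come from $\gamma_1,\dots,\gamma_N$. By Cramer's rule, every row is a combination of these with coefficients of absolute value at most~$1$. Hence
\[ \max_{\gamma\in J}|\lambda(\gamma,x)v|\le N^2\max_{i\le N}|\lambda(\gamma_i,x)v|. \]
Thus \eqref{Expand} holds at $x$, strictly on the unit sphere. By continuity and homogeneity, it holds on an open neighborhood $U_0\subset A$ of $x$, and we may assume that $\gamma_iU_0\subset A$ for $i\le N$.

Now let $j=1,\dots,m$ in turn. Because $U_{j-1}$ is not $\epsilon$-quiet, there is $\gamma_{N+j}$ for which the open set
\[ U_j=\{x\in U_{j-1}\mid\gamma_{N+j}x\in U_{j-1},\ |\lambda(\gamma_{N+j},x)v_j-v_j|>\epsilon\} \]
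is nonempty. Since $\lambda$ is isometric on $k^b$, \eqref{Move} holds on $A'=U_m$.

\step{3}{Construction of the measure.}
We construct a scheme in $Y^*$, and numbers $c_n\ge1$, such that, for all $t\in\{0,\dots,M\}^n$ and $y,y'\in A_n$, the operator norms satisfy
\begin{equation}\label{Control}
\|\lambda(\gamma_t,y)^{\pm1}\|\le c_n\quad\text{and}\quad\|\lambda(\gamma_t,y)-\lambda(\gamma_t,y')\|\le\epsilon/12.
\end{equation}
Start with a small ball $A_0$. Given $A_n$ and $c_n$, apply Step~2 with $A=A_n$ and $\delta=2^{-n}c_n^{-2}$, and call the resulting elements $\gamma_{n,1},\dots,\gamma_{n,M}$. By continuity, any sufficiently small ball $A_{n+1}$ about a point of $A'$ meets the requirements of the next stage. Let $\mu$ be the measure of the scheme. It is ergodic.

In the remaining steps, $t=\sigma|n$, and $x\in A_{n+1}$ is the point given by Lemma~\ref{SchemeLem}(1). Note that $\gamma_{n,i}x\in A_n$ for each~$i$.

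\step{4}{Every compact field $K'$ mod $\mu$ is contained in $k^b$ a.e.}
Let $R(\sigma)$ and $D(\sigma)$ be the maxima of $|v|$ and of $\dist(v,k^b)$ over $v\in K'_{\xi(\sigma)}$. For $v\in K'_x$, the vector $\lambda(\gamma_t,\gamma_{n,i}x)\lambda(\gamma_{n,i},x)v$ belongs to $K'_{\xi(\sigma^{n,i})}$. So \eqref{Control} gives $|\lambda(\gamma_{n,i},x)v|\le c_nR(\sigma^{n,i})$, and then \eqref{Expand} gives
\[ \dist(v,k^b)\le2^{-n}c_n^{-1}\max\nolimits_iR(\sigma^{n,i}). \]
Applying $\lambda(\gamma_t,x)$, which preserves $k^b$, we obtain
\[ D(\sigma^{n,0})\le2^{-n}\max\nolimits_iR(\sigma^{n,i}). \]
By Lemma~\ref{SchemeLem}(3), the left side tends to $D(\sigma)$ in measure and the right side tends to~$0$. Hence $D=0$ a.e.

\step{5}{Every section $f$ of $E$ mod $\mu$ belongs to $k^r$ a.e.}
By Step~4, we may assume that $f$ takes values in $k^b$. Then $\dist(f,k^r)$ is invariant, so it is a.e.\ constant. Suppose that the constant is not $0$, and rescale $f$ to make it~$1$. For each $a$ in a countable dense subset of $k^r$, the function $|f-\sum a_iw_i|$ is also a.e.\ constant. Looking at one typical point, we see that one of these constants is less than~$2$. So we may assume that $f$ takes values in~$S$.

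Let $F=f\circ\xi$ and $v=f(x)$. Then
\begin{multline*}
F(\sigma^{n,i})-F(\sigma^{n,0})=\lambda(\gamma_t,\gamma_{n,i}x)\bigl(\lambda(\gamma_{n,i},x)v-v\bigr)\\
+\bigl(\lambda(\gamma_t,\gamma_{n,i}x)-\lambda(\gamma_t,x)\bigr)v.
\end{multline*}
The second term has norm at most $\epsilon/6$, by \eqref{Control}. For some $i$, the first has norm at least $\epsilon/3$, by \eqref{Move} and the fact that $\lambda$ is isometric on~$k^b$. Therefore $\max_i|F(\sigma^{n,i})-F(\sigma^{n,0})|\ge\epsilon/6$ for a.e.~$\sigma$ and all~$n$. This contradicts Lemma~\ref{SchemeLem}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\partial V=\overline V\smallsetminus V$, which is closed and invariant.

(G1) Let $\I$ consist of the sets over which $\K_V$ has a section, and suppose that $X\notin\I$. Among all frames over sets $Y\notin\I$, choose one with $b+r$ maximal. (There is a frame of type $(0,0)$ over $X$, and $b+r\le2N$.) Let
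\[ Y'=\{x\in Y\mid\text{some $v\in V\cap B_x$ has $\pr_2v\in W_x$}\}. \]
We claim that $Y'\in\I$. Lemma~\ref{Normal} gives invariant norms $\|v\|_x=|u_x^{-1}v|$ on the spaces~$B_x$. For an integer $R\ge1$, let $F_R(x)$ be the set of $v\in\overline V\cap B_x$, such that
\[ \pr_2v\in W_x,\qquad\|v\|_x\le R,\qquad\|v-v'\|_x\ge1/R\ \text{ for all }v'\in\partial V\cap B_x. \]
These sets are compact subsets of $V$, and are Borel and equivariant in~$x$. One of them is nonempty exactly when $x\in Y'$. For such $x$, let $F(x)$ be the first nonempty one. For $v\in F(x)$, let $a(v)\in k^r$ be the coordinate vector of $\pr_2v$ in the basis $w_1(x),\dots,w_r(x)$. The compact set $a(F(x))$ is an invariant function of~$x$. The set of $v\in F(x)$ for which $a(v)$ is its chosen point therefore defines a section of $\K_V$. This proves the claim.

So $Y\smallsetminus Y'\notin\I$. By Proposition~\ref{Complete}, the frame is complete for some ergodic measure $\mu$ on $Y\smallsetminus Y'$. Suppose that $K'$ is a section of $\K_V$ mod~$\mu$. Then $K'$ is a compact field and $\pr_2K'$ is a section of~$E$. Completeness gives $K'_x\subset B_x$ and $\pr_2K'_x\subset W_x$, so $x\in Y'$, for a.e.~$x$. This is impossible. Thus $\K_V$ has no section mod~$\mu$.

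(G2) We verify the hypothesis of Lemma~\ref{Select}. Let $\mu$ be ergodic and quasi-invariant. Choose a compact field $K$ mod $\mu$ whose span has the largest possible (a.e.\ constant) dimension~$b$. Taking unions shows that every compact field mod $\mu$ lies in this span. Conjugation by the map of Lemma~\ref{Normal} is a homeomorphism of $L^0(\mu,\K(E))$, after which the span is $k^b$ and $\lambda$ is isometric on it.

By ergodicity, each compact field then lies in a fixed ball of $k^b$, and the Hausdorff distance between two compact fields is a.e.\ constant. Given a sequence of compact fields in one ball, choose a point at which all of their mutual distances take these constant values. A subsequence converges at that point, and hence almost everywhere. So the compact fields form a $\sigma$-compact subset of $L^0(\mu,\K(E))$.

Return to the original coordinates. By ergodicity, a compact field $K'$ is a section of $\K_V$ mod $\mu$ if and only if
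\begin{itemize}
\item almost everywhere, $K'_x\subset\overline V$ and $\pr_2K'_x$ is a point, and
\item with positive probability, $K'_x\cap\partial V=\emptyset$.
\end{itemize}
The first condition is closed and the second is open. A locally closed subset of a $\sigma$-compact metric space is $\sigma$-compact.
\end{proof}

Taking $E_1=0$ gives the following. For example, $V$ may be $E\smallsetminus\{0\}$.

\begin{cor}\label{Equi}
Let $\lambda\colon G\times X\to\GL(E)$ be a cocycle, where $E$ is a finite-dimensional vector space over a local field. Then every locally closed invariant subset $V$ of $E$ has the gluing property.
\end{cor}

\begin{cor}\label{Coho}
Let
\begin{itemize}
\item $H$ be compact, or countable and discrete, or a closed subgroup of $\GL_n(k)$ for a local field $k$, and
\item $\alpha,\beta\colon G\times X\to H$ be cocycles.
\end{itemize}
Then:
\begin{enumerate}
\item If $\alpha$ and $\beta$ are cohomologous mod every ergodic quasi-invariant measure, then they are cohomologous over~$X$.
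\item For any ergodic family, the set $\Omega_0$ of $\omega$ for which $\alpha$ and $\beta$ are cohomologous mod $\mu_\omega$ is Borel. Moreover, they are cohomologous over an invariant Borel set that is $\mu_\omega$-conull for every $\omega\in\Omega_0$.
\end{enumerate}
\end{cor}

\begin{proof}
We must show that $H$ has the gluing property for $\lambda(g,x)h=\beta(g,x)h\alpha(g,x)^{-1}$. If $H$ is closed in $\GL_n(k)$, then it is locally closed in the matrix algebra $M_n(k)$, and Corollary~\ref{Equi} applies.

Suppose that $H$ is compact, and give it a bi-invariant metric. By the Peter--Weyl Theorem, there are closed normal subgroups $H_j$ of diameter at most $1/j$ with $H/H_j$ linear. A section of $H$ projects to a section of each $H/H_j$. Conversely, if every $H/H_j$ has a section over $Y$, then so does $H$, by Lemma~\ref{Approx}. So (G1) follows from the linear case. For (G2), intersect the sets $X_0$ obtained for the groups $H/H_j$.

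Suppose that $H$ is countable. We may assume that $G=\Gamma$ is countable \seeref{Countable}. Two sections mod an ergodic measure either agree a.e.\ or differ a.e. Since $L^0$ is separable, there are only countably many of them, and Lemma~\ref{Select} gives (G2).

For (G1), suppose that there is no section over~$X$. Apply Lemma~\ref{Support} to the $\sigma$-ideal of sets over which there is one. For each nonempty open $A\subset Y^*$ and each $v\in H$, there are $x$ and $\gamma x$ in $A$ with $\lambda(\gamma,x)v\ne v$. Otherwise, $x\mapsto\lambda(\gamma,x)^{-1}v$, for $\gamma x\in A$, would be a well-defined section over $\Gamma A$. Let $(v_n)$ list each element of $H$ infinitely often. As $\lambda$ is locally constant, there is a scheme with $M=1$ in which $\lambda(\gamma_{n,1},\cdot)$ has a constant value $\ell_n$ on $A_{n+1}$, and $\ell_nv_n\ne v_n$. Then $\lambda(\gamma_t,\cdot)$ equals $\ell_t=\ell_0^{t_0}\cdots\ell_{n-1}^{t_{n-1}}$ on~$A_n$.

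Suppose that $f$ is a section mod the measure of this scheme. There are a word $t$, of length $m$ say, and $v\in H$, such that $f\circ\xi=v$ on more than half of the cylinder defined by~$t$. Let $w=\ell_t^{-1}v$, and let $n\ge m$ be least with $\ell_nw\ne w$. For $\sigma$ in the cylinder, and $x$ as in Lemma~\ref{SchemeLem}(1), the equation $f(\xi(\sigma^{n,i}))=v$ is equivalent to $\ell_n^if(x)=w$. It cannot hold for both $i=0$ and $i=1$. So $f\circ\xi=v$ on at most half of the cylinder, a contradiction.
\end{proof}

\section{Superrigidity for Borel actions}

We use the groups of \cite[\S4]{FMW}. Thus, $G$ is a finite product of groups $\mathbb G_i(k_i)$, where $k_i$ is a local field of characteristic zero and $\mathbb G_i$ is a connected, simply connected, semisimple $k_i$-group whose simple factors have $k_i$-rank at least two. An Archimedean factor may be replaced by its universal cover. Let $D$ be $G$ or a lattice in~$G$.

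Let $H\subset\GL_n(k)$ be the group of $k$-points of a linear algebraic group over a local field $k$ of characteristic zero. The continuous homomorphisms $G\to H$ fall into finitely many conjugacy classes \cite[\S4]{FMW}. Fix a set $\Pi$ of representatives, and write $Z_\pi$ for the centralizer of $\pi(G)$ in~$H$.

\begin{defn}
Let $X$ be a Borel $D$-space, and $\alpha\colon D\times X\to H$ be a cocycle.
\begin{enumerate}
\item $\alpha$ is \emph{integrable} for an invariant measure $\mu$ if $\sup_{g\in M}\ln^+\|\alpha(g,\cdot)\|$ belongs to $L^1(\mu)$ for every compact $M\subset D$.
\item $\alpha$ is \emph{standard} over an invariant Borel set $Y$ if there are a Borel map $\phi\colon Y\to H$, and invariant Borel maps that assign to $x\in Y$ a homomorphism $\pi_x\in\Pi$ and a compact subgroup $\kappa(x)$ of $Z_{\pi_x}$, such that
\[ \phi(gx)\,\alpha(g,x)\,\phi(x)^{-1}=\pi_x(g)\,c(g,x),\quad\text{with }c(g,x)\in\kappa(x), \]
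for all $g\in D$ and all $x\in Y$. (The map $c$ is then a cocycle.)
\end{enumerate}
\end{defn}

The ergodic theorem that we need is the following.

\begin{thm}[{Fisher--Margulis \cite[Thms.~1.4 and 1.5]{FM}}]\label{FMthm}
If $\alpha$ is integrable for an ergodic invariant measure $\mu$, then there are $\pi\in\Pi$, a compact subgroup $C$ of $Z_\pi$, and a Borel map $\phi\colon X\to H$, such that, for each $g\in D$, we have $\phi(gx)\alpha(g,x)\phi(x)^{-1}\in\pi(g)C$ for $\mu$-a.e.~$x$.
\end{thm}

\begin{thm}\label{Super}
Let $X$ be any Borel $D$-space, and let $\alpha\colon D\times X\to H$ be any cocycle. Then:
\begin{enumerate}
\item $\alpha$ is standard over an invariant Borel set $X_0$ that is conull for every invariant measure for which $\alpha$ is integrable. The set $X_0$ is also conull for every ergodic invariant measure mod which $\alpha$ is standard.
\item $\alpha$ is standard over all of $X$ if and only if it is standard mod every ergodic quasi-invariant measure.
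\end{enumerate}
\end{thm}

\begin{proof}
\step{1}{A linear cocycle.}
For $\pi\in\Pi$, let $\mathcal A_\pi$ be the span of $\pi(G)$ in $M_n(k)$. For $h\in H$, define $j_\pi(h)\in\Hom_k(\mathcal A_\pi,M_n(k))$ by $j_\pi(h)(a)=h^{-1}ah$. Then $j_\pi(h)\ne0$, and $j_\pi(h)=j_\pi(h')$ if and only if $h'\in Z_\pi h$. Put
\[ E_1=\bigoplus_{\pi\in\Pi}M_n(k),\qquad E_2=\bigoplus_{\pi\in\Pi}\Hom_k(\mathcal A_\pi,M_n(k)). \]
Let $\lambda(g,x)$ act on the summands indexed by $\pi$ by
\[ h\mapsto\pi(g)\,h\,\alpha(g,x)^{-1},\qquad j\mapsto\bigl(a\mapsto\alpha(g,x)\,j\bigl(\pi(g)^{-1}a\pi(g)\bigr)\,\alpha(g,x)^{-1}\bigr). \]
This is a cocycle. It preserves the locally closed set $V_\pi=\{(h,j_\pi(h))\mid h\in H\}$. The sets $V_\pi$ lie in independent subspaces and omit $0$, so their union $V$ is locally closed. By Theorem~\ref{Main}, $\K_V$ has the gluing property.

A section of $\K_V$ over $Y$ amounts to an invariant Borel map $x\mapsto\pi_x\in\Pi$, together with a Borel family of nonempty compact sets $\Phi_x\subset H$, each contained in one coset $Z_{\pi_x}h$, such that
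\begin{equation}\label{PhiEq}
\Phi_{gx}=\pi_x(g)\,\Phi_x\,\alpha(g,x)^{-1}.
\end{equation}

\step{2}{$\alpha$ is standard over $Y$ if and only if $\K_V$ has a section over~$Y$.}
If $\alpha$ is standard, take $\Phi_x=\kappa(x)\phi(x)$.

Conversely, let $\Phi$ be a section, and write $\pi=\pi_x$. For $h\in\Phi_x$, the set $\Phi_xh^{-1}$ is contained in $Z_\pi$. So, if $h'=\pi(g)h\alpha(g,x)^{-1}$, then \eqref{PhiEq} gives
\begin{equation}\label{Shape}
h'\in\Phi_{gx}\quad\text{and}\quad\Phi_{gx}h'^{-1}=\Phi_xh^{-1}.
\end{equation}
Hence the compact subset $\{\Phi_xh^{-1}\mid h\in\Phi_x\}$ of $\K(H)$ is an invariant Borel function of~$x$. Let $\Lambda(x)$ be its chosen point. Choose a Borel map $\phi$ with $\phi(x)\in\Phi_x$ and $\Phi_x\phi(x)^{-1}=\Lambda(x)$, and put
\[ \kappa(x)=\{z\in Z_\pi\mid\Lambda(x)z=\Lambda(x)\}. \]
This is a compact subgroup, and an invariant Borel function of~$x$. Apply \eqref{Shape} with $h=\phi(x)$, and let $c=\phi(gx)h'^{-1}\in Z_\pi$. Then
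\[ \Lambda(x)\,c=\Lambda(gx)\,c=\Phi_{gx}h'^{-1}=\Lambda(x), \]
so $c\in\kappa(x)$. Finally, $\phi(gx)\alpha(g,x)\phi(x)^{-1}=c\,\pi(g)=\pi(g)\,c$.

\step{3}{Conclusion.}
Statement (2) is now (G1). For (1), we may assume that there is an invariant measure. Apply (G2) to the family of all ergodic invariant measures \seeref{Var}. This gives a set $X_0$ over which $\alpha$ is standard, and which is conull for each of these measures mod which $\alpha$ is standard.

Suppose that $\alpha$ is integrable for an invariant measure~$\mu$. Exhaust $D$ by a sequence of compact sets. Each of the corresponding suprema is dominated by a Borel function in $L^1(\mu)$, so $\alpha$ is integrable for $\mu_{\psi(x)}$, for $\mu$-a.e.~$x$. For each such ergodic measure, Theorem~\ref{FMthm} gives sets $\Phi_y=C\phi(y)$ that satisfy \eqref{PhiEq} almost everywhere. By Remark~\ref{AE} and Step~2, $\alpha$ is standard mod that measure. Therefore
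\[ \mu(X_0)=\int\mu_{\psi(x)}(X_0)\,d\mu(x)=1.\qedhere \]
\end{proof}

Fixing one measure in (1) recovers \cite[Thms.~4.4 and 4.5]{FMW}, since an invariant function factors a.e.\ through the space of ergodic components. The following case applies, for instance, to the derivative of a smooth action on a compact manifold, written in a bounded Borel framing.

\begin{cor}
If $\alpha$ is bounded on $M\times X$ for every compact $M\subset D$, then $\alpha$ is standard outside an invariant Borel set that is null for every invariant measure.
\end{cor}

\begin{rem}
The exceptional set cannot be omitted, even for continuous cocycles on compact spaces. Let $\SL_3(\R)$ act on the projective plane, let $H=\R$, and let $\alpha(g,[v])=\ln(|gv|/|v|)$. A standard cocycle into $\R$ is a coboundary, so it vanishes whenever $gx=x$. This $\alpha$ does not.
\end{rem}

\section{Targets for which gluing fails}

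This section shows that the restrictions on the target in Corollaries~\ref{Equi} and~\ref{Coho} cannot be dropped. The first examples use groups of Heisenberg type.

\begin{lem}\label{Heis}
Let
\begin{itemize}
\item $P$, $Q$ and $T$ be abelian groups, with a continuous biadditive map $\langle\ ,\ \rangle\colon P\times Q\to T$,
\item $H=P\times Q\times T$, with $(p,q,z)(p',q',z')=(p+p',q+q',z+z'+\langle p,q'\rangle)$, and
\item $a$ and $b$ be cocycles into $Q$ and $T$.
\end{itemize}
Then the cocycles $\alpha=(0,a,0)$ and $\beta=(0,a,b)$ are cohomologous over $Y$ if and only if there is an invariant Borel map $p\colon Y\to P$, such that $b-\langle p,a\rangle$ is a coboundary over~$Y$.
\end{lem}

\begin{proof}
For $\phi=(p,q,f)$, the equation $\phi(gx)\alpha(g,x)=\beta(g,x)\phi(x)$ says that $p$ and $q$ are invariant, and that $f(gx)-f(x)=b(g,x)-\langle p(x),a(g,x)\rangle$.
\end{proof}

Part (2) of the next result shows that the gluing of homomorphism cocycles \cite[Cor.~3.11]{FMW} has no analogue without a measure, even for a compact target. In particular, the proof of Theorem~\ref{Super}(2) cannot be extended to arbitrary families~$\Pi$. The construction resembles the description of eigenvalues of nonsingular transformations by convergent series (cf.~\cite{HMP}).

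\begin{prop}\label{HeisEx}
\leavevmode
\begin{enumerate}
\item Let $H$ be the three-dimensional real Heisenberg group modulo a lattice in its center. There are two cocycles of a countable group into $H$ that are cohomologous mod every measure, but not over the whole space.
\item There is a cocycle of a countable group into $\R/\Z$ that is cohomologous to a homomorphism mod every measure, but not over the whole space, even if the homomorphism is allowed to be an invariant Borel function of the point.
\end{enumerate}
\end{prop}

\begin{proof}
For $n\ge1$, let $m_n=2^n$ and
\[ F_n=\{0,*\}\cup\{(j,l)\mid1\le j\le m_n,\ 0\le l\le m_n\}. \]
Let $\Gamma=\bigoplus_n\Alt(F_n)$ act coordinatewise on $X=\prod_nF_n$. Choose positive integers $N(n,j)$, for $1\le j\le m_n$, such that the successor of $N(n,j)$ in the lexicographic order of the indices exceeds it by at least $3m_n$. Define $a_n\colon F_n\to\Z$ and $b_n\colon F_n\to\R/\Z$ by
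\[ a_n(0)=0,\qquad a_n(j,l)=2^{N(n,j)+l},\qquad a_n(*)=\sum\nolimits_j2^{N(n,j)}, \]
and by $b_n(*)=1/2$ and $b_n(y)=0$ for $y\ne*$. Let $a(\gamma,x)=\sum_n\bigl(a_n(\gamma_nx_n)-a_n(x_n)\bigr)$, and define $b$ in the same way. Write $\|z\|$ for the distance from $z$ to $0$ in $\R/\Z$.

\step{1}{For every measure $\mu$, there is $p\in\R$, such that $b-pa$ is a coboundary mod~$\mu$.}
Choose $j_n$ with $\mu\{x\mid x_n=(j_n,0)\}\le2^{-n}$, and let $p=\sum_n2^{-N(n,j_n)-1}$. Modulo $1$, the number $p\,a_n(j,l)$ is within $2^{l-3m_n}$ of $1/2$ if $(j,l)=(j_n,0)$, and within $2^{l-3m_n}$ of $0$ otherwise. Summing over $j$, with $l=0$, shows that $p\,a_n(*)$ is within $m_n2^{-3m_n}$ of $1/2$. Hence
\[ \|b_n(y)-p\,a_n(y)\|\le4^{-m_n}\quad\text{for all }y\ne(j_n,0). \]
By the Borel--Cantelli Lemma, the invariant set on which $x_n\ne(j_n,0)$ for all large $n$ is conull. On this set, $\sum_n\bigl(b_n(x_n)-p\,a_n(x_n)\bigr)$ converges to a function whose coboundary is $b-pa$.

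\step{2}{There is no invariant Borel map $p\colon X\to\R$, such that $b-pa$ is a coboundary over~$X$.}
Suppose that $b-pa$ is the coboundary of~$f$. The action is minimal, so $p$ is constant on a comeager set. There is a cylinder, defined by the first $n-1$ coordinates for some $n$, on a comeager subset of which $f$ takes values in an arc of length less than $1/8$. Take a generic point of the cylinder and vary its $n$th coordinate. We find that $\|b_n(y)-p\,a_n(y)\|<1/8$ for all $y\in F_n$.

Let $z_j=p\,2^{N(n,j)}$. Then $\|2^lz_j\|<1/8$ for $0\le l\le m_n$, which forces $\|z_j\|<2^{-m_n}/8$. So $\|\sum_jz_j\|<1/16$. But $y=*$ gives $\|1/2-\sum_jz_j\|<1/8$, a contradiction.

\medskip
Now (1) follows from Lemma~\ref{Heis}, with $P=Q=\R$ and $T=\R/\Z$. For (2), let $\Gamma\times\Z$ act on $X\times\Z$ by $(\gamma,m)(x,l)=(\gamma x,\,l+m-a(\gamma,x))$, and regard $b(\gamma,x)$ as a cocycle for this action. Since $\Gamma$ is perfect, every homomorphism to $\R/\Z$ has the form $(\gamma,m)\mapsto pm$. The difference between $b$ and this homomorphism is the coboundary of $f'$ if and only if $f'(x,l)=f(x)-pl$, where the coboundary of $f$ is $b-pa$. The same is true when $p$ is an invariant function, so Steps~1 and~2 apply.
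\end{proof}

The next example codes trees by systems of linear equations, in the spirit of the coset trees of \cite{So}.

\begin{prop}\label{TreeEx}
There are a countable abelian group $\Gamma$ and a totally disconnected, two-step nilpotent group $H$, for which each of the following occurs with some ergodic family of invariant measures and some cocycles $\alpha,\beta\colon\Gamma\times X\to H$.
\begin{enumerate}
\item The set of $\omega$ for which $\alpha$ and $\beta$ are cohomologous mod $\mu_\omega$ is complete analytic.
\item The cocycles are cohomologous over each fiber $\psi^{-1}(\omega)$, but not over any invariant Borel set that is conull for every~$\mu_\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of nonempty finite sequences in~$\N$. For $s\in\mathcal S$, let $s^+$ be obtained by adding $1$ to the last term of~$s$. We write $si$ for $s$ followed by~$i$. Let $P=\F_2^{\mathcal S}$. Given a tree $\tau$ on $\N$, call $p\in P$ \emph{admissible} if it has finite support on each level $\N^n$, and
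\begin{equation}\label{Flow}
p(0)=1,\qquad p(s0)=p(s)+p(s^+)\ \ (s\in\mathcal S),\qquad p(s0)=0\ \ (s\in\mathcal S\smallsetminus\tau).
\end{equation}
An infinite branch $z$ of $\tau$ gives an admissible $p$: let $p(si)=1$ if and only if $s=z|n$ for some $n\ge0$ and $i\le z(n)$. Conversely, suppose that $p$ is admissible and $p(s0)=1$, where $s$ may be empty. By finiteness of the support, there is a least $i$ with $p(si)\ne p((si)^+)$. Then $p(si0)=1$, and $si\in\tau$. Iterating, we obtain an infinite branch of $\tau$ that is a Borel function of~$p$.

Form countably many lists of linear equations. List $0$ contains each equation of \eqref{Flow} infinitely often, with the trivial equation in place of $p(s0)=0$ when $s\in\tau$. For $n\ge1$, list $n$ contains each equation $p(s)=0$, for $s\in\N^n$, once. Write entry $i$ of list $n$ as $\ell^\tau_{n,i}(p)=c_{n,i}$. Then $p$ is admissible if and only if it satisfies all but finitely many entries of each list.

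Let $P^*$ be the countable group of continuous linear forms on~$P$. Let $Q=\bigoplus_\N P^*$ and $T=\F_2^\N$, with $\langle p,q\rangle=(q_n(p))_n$, and define $H$ as in Lemma~\ref{Heis}. Let $\Gamma=\bigoplus_{\N\times\N}\F_2$, with basis $(e_{n,i})$, act by translation on $X'=\F_2^{\N\times\N}$, with Haar measure~$\eta$. Define homomorphisms $a^\tau\colon\Gamma\to Q$ and $b\colon\Gamma\to T$ by sending $e_{n,i}$ to $\ell^\tau_{n,i}$ and to $c_{n,i}$, respectively, placed in coordinate~$n$.

For any measurable $f\colon X'\to\F_2$, the translates of $f$ by distinct basis vectors tend to $f$ in measure. So a homomorphism $\Gamma\to\F_2$ that is a coboundary mod $\eta$ vanishes on all but finitely many basis vectors. Conversely, such a homomorphism is the coboundary of a continuous function. Therefore $b-\langle p,a^\tau\rangle$ is a coboundary mod $\eta$ if and only if $p$ is admissible, and it is then a coboundary over~$X'$.

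Given a Borel family of trees $(\tau_\omega)_{\omega\in\Omega}$, let $X=\Omega\times X'$ and $\mu_\omega=\delta_\omega\times\eta$. Define $\alpha$ and $\beta$ as in Lemma~\ref{Heis}, using $a^{\tau_\omega}$ on the fiber over~$\omega$. They are cohomologous mod $\mu_\omega$ if and only if $\tau_\omega$ has an infinite branch, and they are then cohomologous over the whole fiber. Taking the family of all trees proves (1), by \cite[27.1]{K2}.

For (2), take a closed subset of $\N^\N\times\N^\N$ with nonempty fibers and no Borel uniformization \cite[18.17]{K2}. Its fibers are the sets of branches of a Borel family of trees. Suppose that $\alpha$ and $\beta$ are cohomologous over a set that is conull for every~$\mu_\omega$. The invariant map $p$ of Lemma~\ref{Heis} is $\mu_\omega$-a.e.\ constant, and its value is admissible for $\tau_\omega$ and Borel in~$\omega$. This gives a Borel choice of branches, a contradiction.
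\end{proof}

Finally, invariant lines behave differently from the invariant vectors of Corollary~\ref{Equi}.

\begin{prop}\label{ProjEx}
There is a cocycle of a free group into $\GL_3(\R)$, such that the projective plane has a section mod every ergodic measure, but has no section over the whole space.
\end{prop}

\begin{proof}
Let $\Gamma$ be a free subgroup of rank two in $\SL_2(\Z)$. There is a comeager invariant Borel subset $X$ of the shift $\{0,1\}^\Gamma$ on which the action is free and the orbit relation is hyperfinite (\cite{SWW}, \cite[Thm.~12.1]{KM}). Let $\lambda(\gamma,x)=\Ad\gamma$, acting on $\mathfrak{sl}_2(\R)$.

For any ergodic quasi-invariant measure on $X$, the action is amenable. So there is an a.e.\ equivariant map from $X$ to the space of measures on the boundary of the hyperbolic plane \cite[\S4.3]{Z}. Such a measure determines a line in $\mathfrak{sl}_2(\R)$, in a Borel and equivariant way. If it has exactly one atom of mass at least $1/2$, take the nilpotent line that fixes this atom. If it has two, take the Lie algebra of their stabilizer. If it has none, the average of the Busemann functions has a unique minimum, and we take the Lie algebra of the stabilizer of that point.

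Suppose that $f$ is a section over~$X$. By compactness, there is a point $q$ of the projective plane, such that $f^{-1}(U)$ is nonmeager for every neighborhood $U$ of~$q$. Then $f^{-1}(U)$ is comeager in some cylinder, which meets all but finitely many of its translates. Hence $(\Ad\gamma)U$ meets $U$ for all but finitely many~$\gamma$. On the other hand, $\Gamma$ is Zariski dense and $\Ad$ is irreducible. So there is a hyperbolic $\gamma\in\Gamma$, such that $q$ is neither the attracting point of $\Ad\gamma$ nor on its repelling line. For small $U$ and all large $n$, the set $(\Ad\gamma^n)U$ is disjoint from~$U$. This is a contradiction.
\end{proof}

\end{document}
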